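\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[title]{appendix}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{claim}[theo]{Claim}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\e{\varepsilon}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\de{\delta}
\newcommand\ga{\gamma}
\newcommand\om{\omega}
\newcommand\PP{\mathsf P}
\newcommand\xx{\mathsf x}
\newcommand\ml{\mathcal}
\newcommand\ngl{O(\varepsilon^\infty)}

\begin{document}
\title{Arbitrarily many bubbles for the Moser--Trudinger equation\\ on every closed surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent On an arbitrary closed surface $(S,g)$ we consider
$$\Delta_gu+\la\Big(ue^{u^2}-\frac1{|S|}\int_Sue^{u^2}dv_g\Big)=0,\qquad\int_Su\,dv_g=0 .$$
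For $\la$ in any bounded interval, we construct a solution with exactly $k$ bubbles whenever $\la/k$ is small. Thus there is $\la_0>0$, independent of $k$, such that for $0<\la\le\la_0$ every number of bubbles occurs. Moreover, the problem has infinitely many solutions for every $\la>0$, eigenvalues included. No symmetry, topological or nondegeneracy condition is imposed. We also show that the stability hypothesis in the theorem of Figueroa and Musso holds for every surface and every $k$.
\end{abstract}

\section{Introduction}
Let $(S,g)$ be a compact connected surface without boundary, of area $|S|$. We look for solutions of
\begin{equation}\label{mt}
\Delta_gu+\la\Big(ue^{u^2}-\frac1{|S|}\int_Sue^{u^2}dv_g\Big)=0\quad\text{in }S,\qquad\int_Su\,dv_g=0,
\end{equation}
with $\la>0$ prescribed. They are the critical points of
$$J_\la(u)=\frac12\int_S|\nabla u|^2dv_g-\frac\la2\int_Se^{u^2}dv_g\qquad\text{on}\quad\bar H=\Big\{u\in H^1(S):\int_Su\,dv_g=0\Big\}.$$
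The nonlinearity has the critical growth of the Moser--Trudinger inequality \cite{Tr,Mo,Fo}, and $J_\la$ does not satisfy the Palais--Smale condition.

For the Dirichlet problem $\Delta u+\la ue^{u^2}=0$ in a planar domain, the loss of compactness of positive solutions was analysed in \cite{AS,Dr,DT}: each bubble carries energy $2\pi$. Del Pino, Musso and Ruf \cite{DMR} built solutions with $k$ bubbles, as $\la\to0$, from critical points of a function of $k$ points and $k$ weights. The domain matters there, since on the disc positive solutions have bounded energy \cite{MM}. On closed surfaces, De Marchis, Malchiodi, Martinazzi and Thizy \cite{DMMT} found positive solutions of $-\Delta_gu+u=\la ue^{u^2}$ with any prescribed $H^1$ norm; see \cite{MMT} for non-contractible domains. In those two works $\la$ is an unknown multiplier, and the proofs rest on compactness results for positive solutions. Solutions of \eqref{mt} change sign, and for sign-changing solutions such results can fail \cite{MTV}.

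The work closest to ours is that of Figueroa and Musso \cite{FM}. Let $G$ be the Green's function of $-\Delta_g$ with zero average, and $H(\xi,\xi)=\lim_{x\to\xi}[G(x,\xi)+\frac1{2\pi}\log d_g(x,\xi)]$. For distinct points $\xi_j$ and weights $m_j>0$ set
$$\psi_k(\xi,m)=\sum_{j=1}^km_j^2\big(\log m_j^2+\log16-2-4\pi H(\xi_j,\xi_j)\big)-4\pi\sum_{i\ne j}m_im_jG(\xi_i,\xi_j).$$
One says that $\psi_k$ has a \emph{stable critical point situation} if there is an open set $\ml D$, relatively compact in its domain, in which every sufficiently small $C^1(\bar{\ml D})$ perturbation of $\psi_k$ has a critical point. Under this hypothesis, and for $S$ orientable, \cite[Theorem 1.1]{FM} gives a solution with $k$ bubbles and energy $2\pi k+O(\la)$ for all $\la$ below a threshold depending on $k$. The applications in \cite{FM} concern $k=1$ when $H(\xi,\xi)$ is not constant, and $k=2$ on the round sphere and on rectangular flat tori. The cases $k\ge3$, and $k=2$ on a general surface, are left open.

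Our main result removes the hypothesis and replaces the smallness of $\la$ by that of $\la/k$. We write $y_\xi$ for isothermal coordinates centred at $\xi$ and isometric at $\xi$, and $B_r(\xi)=\{|y_\xi|<r\}$.

\begin{theo}\label{main}
For every closed surface $(S,g)$ and every $\La>0$ there are $\e_0,C>0$ with the following property. If $k\ge1$, $0<\la\le\La$ and $\e:=\la/k\le\e_0$, then \eqref{mt} has a smooth solution $u$ such that
\begin{equation}\label{energy}
0<2\pi k-\frac{\la|S|}2-J_\la(u)\le C\la k^{-1/4},\qquad\Big|\int_S|\nabla u|^2dv_g-4\pi k\Big|\le C\e^{2/9}.
\end{equation}
This solution has exactly $k$ bubbles. More precisely, there are disjoint discs $B_r(\xi_1),\dots,B_r(\xi_k)$ with $r\le\e$, and heights $\ga_j>0$ with $\sum_j\ga_j^{-2}\le C\la k^{-1/4}$, such that $|u|\le C\e^{1/9}$ outside the discs, while in $B_r(\xi_j)$
\begin{equation}\label{shape}
\Big|u-\ga_j+\frac{\log(1+|z|^2)}{\ga_j}\Big|\le\frac{C\log(2+|z|)}{\ga_j^3},\qquad z=\frac{y_{\xi_j}}{\de_j},\quad\la\ga_j^2e^{\ga_j^2}\de_j^2=4 .
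\end{equation}
\end{theo}

Taking $\La=1$, or $\La=\la$, we obtain at once:

\begin{cor}\label{cor}
Let $(S,g)$ be any closed surface.
\begin{itemize}
\item[(a)] There is $\la_0>0$ such that \eqref{mt} has a solution with $k$ bubbles for every $\la\in(0,\la_0]$ and every $k\ge1$.
\item[(b)] For every $\la>0$, problem \eqref{mt} has infinitely many solutions: for each large $k$ there is a solution $u_k$ with $k$ bubbles, and $J_\la(u_k)=2\pi k-\la|S|/2+o(1)$ as $k\to\infty$.
\end{itemize}
\end{cor}

On a rectangular flat torus, infinitely many solutions can be obtained from \cite{FM} through the substitution $u(x)\mapsto u(jx)$. We know of no earlier result of this kind without symmetry. For the Brezis--Nirenberg problem, the analogue of (b) is known in general domains of dimension at least seven \cite{DS}, and in the three-dimensional ball \cite{SWY}.

For fixed $k$ we also settle the finite-dimensional question of \cite{FM}, so that the theorem proved there is unconditional.

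\begin{theo}\label{stable}
For every closed surface and every $k\ge1$, the function $\psi_k$ has a stable critical point situation.
\end{theo}

The mechanism behind both theorems is the constraint $\int_Su=0$. The potential generated by $k-1$ positive bubbles has zero average, so it is negative somewhere, and a bubble of small weight inserted there raises the reduced energy. Hence, if one minimizes over the common size of the weights and maximizes over everything else, no weight can vanish.

Theorem \ref{main} does not follow from Theorem \ref{stable} and \cite{FM}, and its proof uses neither. There are two further difficulties. First, the gain from an insertion tends to zero as $k\to\infty$ and need not dominate the error in the usual energy expansion. We therefore compare configurations through a nonlinear model energy, which near its critical points is accurate to every order in $\e$. Second, the linearization at $u=0$ is indefinite or singular once $\la$ reaches the first eigenvalue. We restore convexity by a change of variables which couples the low modes of $u$ to the weights.

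Several ideas come from earlier work. The weights were introduced in \cite{DMR}. The number of bubbles serves as the large parameter in Wei and Yan \cite{WY}. Maximizing a reduced energy and comparing $k$ bumps with $k-1$ is the method of Cerami, Passaseo and Solimini \cite{CPS} and of Ao and Wei \cite{AW} for subcritical Schr\"odinger equations. Radial profiles are used as reference bubbles in \cite{MM,DT}, and Claim \ref{cl1} uses a version of Onsager's smearing argument \cite{On}. All our bubbles are positive, and we do not treat mixed signs. Nor do we estimate how $\e_0$ depends on $\La$.

Section \ref{approx} constructs the approximation and the model energy. Section \ref{variat} states the reduction and proves the theorems. Section \ref{sec4} studies the model energy, and the appendices carry out the reduction.

\section{Approximation of the solution}\label{approx}
After scaling $g$ we may assume $|S|=1$, and we take $\La\ge1$. Throughout, $0<\la\le\La$, the number $\e=\la/k$ is small, and $L=|\log\e|$. All estimates are uniform in $\la$ and $k$. We write $o(1)$ for quantities tending to zero with $\e$, and $\PP$ for bounds of the form $\e^{-C}$; thus $k,1/\la\le\PP$. A quantity is \emph{negligible}, or $\ngl$, if it is $O(\e^M)$ for every $M$. Exponents $N_0,N_1,N$ will be fixed in this order, and $\PP$ never depends on $N_1$ or $N$.

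We take $y_\xi$ to be the standard chart of a conformal metric of constant curvature, rescaled to be isometric for $g$ at $\xi$. It is defined up to $O(2)$ and is locally smooth in $\xi$, and $dv_g=(1+O(|y|))dy$. Put
$$F(s)=\frac\la2(e^{s^2}-1),\qquad f=F',\qquad I(u)=\frac12\int_S|\nabla u|^2-\int_SF(u)=J_\la(u)+\frac\la2,$$
and $\|\phi\|=\|\nabla\phi\|_{2}$. Fix an even cut-off $0\le\chi\le1$, equal to $1$ on $[-\frac18,\frac18]$ and supported in $[-\frac14,\frac14]$. Finally let
$$K(z)=\frac8{(1+|z|^2)^2},\qquad Z_0=\frac{1-|z|^2}{1+|z|^2},\qquad Z_i=\frac{2z_i}{1+|z|^2}\ \ (i=1,2),\qquad Z_3=1 .$$

We begin with a bubble of prescribed charge $q$.

\begin{lem}\label{bubble}
For small $q>0$ there is a radial function $B(y)=\ga+\ga^{-1}w(z)$ on $\R^2$, depending smoothly on $q$, where $z=y/\de$, $\la\ga^2e^{\ga^2}\de^2=4$ and $\ga=4\pi q^{-1}(1+O(q^2))$, with the following properties. Let $\rho=-\Delta B$ and $D=\{|z|<e^{\ga^2/4}\}$.
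\begin{itemize}
\item[(a)] Up to errors $O(\ga^{-2}\log(2+|z|))$ we have $w=-\log(1+|z|^2)$, $\partial_\ga B=Z_0$ and $\ga\de\,\partial_{y_i}B=-Z_i$. Moreover $\la\ga^2\de^2e^{B^2}\le C(1+|z|)^{-5/2}$ in $D$.
\item[(b)] $0\le\rho\le|f(B)|$, $\int\rho=q$, and $\rho=f(B)$ for $|z|\le e^{\ga^2/20}$. For $|z|\ge e^{\ga^2/6}$ we have $B=\frac q{2\pi}\log\frac1{|y|}+e'(q)$, where
\begin{equation}\label{e}
e(q)=\frac{q^2}{8\pi}\Big(\log\frac{q^2}\la+c_0\Big)+e_1(q).
\end{equation}
Here $c_0$ is an absolute constant and $e_1(q)=O(q^4)$ is smooth at $0$ and independent of $\la$.
\item[(c)] $\frac12\int\rho B-\int_DF(B)+\frac12qe'(q)=2\pi+e(q)+O(e^{-c\ga^2})$.
\end{itemize}
\end{lem}

\begin{proof}
Let $h=\ga^{-2}$. The equation $-\Delta B=\chi(hw)f(B)$ with $w(0)=0$ reads
$$w(r)=-\int_0^rs\log\frac rs\;\Xi(h,w(s))\,ds,\qquad\Xi(h,w)=4(1+hw)e^{2w+hw^2}\chi(hw).$$
For $h=0$ it is solved by $w_0=-\log(1+r^2)$. Each derivative of $\Xi$ is bounded by $C(1+|w|)^Ce^{2w+|w|/4}$. Hence, with the norm $\sup|w|/\log(2+r)$, the map $(h,w)\mapsto\Xi(h,w(\cdot))$ is smooth from a neighbourhood of $(0,w_0)$ into the functions that are $O((1+r)^{-3})$. The linearized equation is a Volterra equation with an integrable majorant for its kernel, so it is uniquely solvable. The implicit function theorem gives a solution depending smoothly on $h$ near $0$.

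Since $rw'=-\int_0^rs\,\Xi\,ds$ and $\partial_\ga\log\de=-\ga-\ga^{-1}$, the expansions in (a) follow. In $D$ we have $-\frac12-o(1)\le hw\le0$, which gives the bound on $\la\ga^2\de^2e^{B^2}=4e^{2w+hw^2}$. The expansion of $w$ also shows that $\chi(hw)=1$ for $r\le e^{\ga^2/20}$ and $\chi(hw)=0$ for $r\ge e^{\ga^2/6}$. In the latter region $w=-M\log r+M_1$, where $M=\int_0^\infty s\,\Xi\,ds$ and $M_1=\int_0^\infty s\log s\,\Xi\,ds$ are smooth in $h$, and $M(0)=2$. Thus $q=2\pi M/\ga$, so that $h$ is a smooth function of $q^2$, and
$$B-\frac q{2\pi}\log\frac1{|y|}=\frac q{4\pi}\Big[\log\frac{q^2}\la+\frac{2-M}{Mh}+\frac{2M_1}M-2\log(\pi M)\Big].$$
Defining $e$ as the primitive of the right-hand side with $e(0)=0$, we get (b).

Since $B=e'(q)-\frac1{2\pi}\log|\cdot|*\rho$, we have $\frac12\partial_q\int\rho B=\int\rho\,\partial_qB+\frac12(e'-qe'')$. By (a) and (b), $\partial_q\int_DF(B)=\int\rho\,\partial_qB+O(e^{-c\ga^2})$. So the left-hand side of (c) has derivative $e'(q)+O(e^{-c\ga^2})$, uniformly in $\la$. It tends to $2\pi$ as $q\to0$, and (c) follows.
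\end{proof}

Away from the bubbles we keep the nonlinearity but truncate it. Let $F_0(s)=F(s)\chi(s/16)$ and $f_0=F_0'$, so that $F_0=F$ on $[-2,2]$. The ratio $c_1=\sup|f_0'|/\la\ge1$ is an absolute constant. Let $\varphi_l$ be orthonormal nonconstant eigenfunctions of $-\Delta_g$, with eigenvalues $\la_l$. Let $Y$ be the span of those with $\la_l<4c_1\la$, with the $L^2$ norm $|\cdot|$ and the $L^2$ projection $\Pi$. Let $X$ be its orthogonal complement in $\bar H$. Only finitely many spaces $Y$ occur, and
\begin{equation}\label{Y}
\sup|f_0'|\int_S\phi^2\le\tfrac14\|\phi\|^2\quad(\phi\in X),\qquad Y\ne\{0\}\ \Longrightarrow\ k\ge c/\e .
\end{equation}
Let $G^\perp$ be the kernel of the inverse of $-\Delta_g$ on $X$. By \eqref{Y},
$$\ml N(w)=\min_{v\in X}\Big\{\frac12\|v\|^2-\int_SF_0(w+v)\Big\}$$
is a uniformly convex problem. Its minimizer $v=G^\perp f_0(w+v)$ satisfies $\|v\|_{C^1}\le C$ and $\|v\|_\infty\le C\|w\|_2$. The function $\ml N$ is $C^2$ on $L^4(S)$, with
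\begin{equation}\label{DN}
D\ml N(w)[h]=-\int_Sf_0(w+v)h,\qquad D^2\ml N(w)[h,h]=\min_{v'\in X}\Big\{\|v'\|^2-\int_Sf_0'(w+v)(h+v')^2\Big\}.
\end{equation}
In particular, both derivatives are bounded in the $L^2$ norm.

If a kernel differs from $G$ by a continuous function, its value at $(\xi,\xi)$ will mean its regular part, defined as $H(\xi,\xi)$ was. For measures with masses $q_j,q_j'$ at distinct points $\xi_j$ we write $G^\perp[\mu,\mu']=\sum_{i,j}q_iq'_jG^\perp(\xi_i,\xi_j)$, and similarly for other kernels.

Our parameters are $p=(\xi,q,a)$, with distinct points $\xi_j$, small $q_j>0$ and $a\in Y$. With $\mu=\sum_jq_j\de_{\xi_j}$, the \emph{model energy} and the \emph{outer solution} are
\begin{gather*}
\Phi(p)=\sum_je(q_j)-\frac12G^\perp[\mu,\mu]+\frac12\|a\|^2-\int_Sa\,d\mu+\ml N(G^\perp\mu+a),\\
u_p=G^\perp\mu+a+v,
\end{gather*}
where $v$ is the minimizer for $w=G^\perp\mu+a$. Then $u_p$ has zero average and
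\begin{equation}\label{outer}
-\Delta_gu_p=\mu+\mathsf h,\qquad\mathsf h-f_0(u_p)\in\R\oplus Y .
\end{equation}
Set $\beta_j=\partial_{q_j}\Phi$ and $\beta_*=(\sum_jq_j^2\beta_j^2)^{1/2}$. By \eqref{DN},
\begin{equation}\label{beta}
\beta_j=e'(q_j)-\sum_iq_iG^\perp(\xi_j,\xi_i)-a(\xi_j)-v(\xi_j).
\end{equation}
Let $N_0\ge2$ and $r_0=\e^{5N_0}$, and suppose that
\begin{equation}\label{P1}
\e^{N_0}<q_j<\e^{1/9},\qquad d_g(\xi_i,\xi_j)>\e^{N_0}\ \ (i\ne j),\qquad|a|<1 .
\end{equation}
Then in $B_{r_0}(\xi_j)$, with $y=y_{\xi_j}$,
\begin{equation}\label{local}
u_p=\frac{q_j}{2\pi}\log\frac1{|y|}+e'(q_j)-\beta_j+O(\e^{-N_0-1}|y|),
\end{equation}
and the last term is $O(q_j^3)$. So $\beta_j$ is the mismatch between the bubble and the outer solution. Given $N_1\ge2N_0$, let $\ml P$ be the open set of parameters with $k$ points which satisfy \eqref{P1} and
\begin{equation}\label{P2}
\beta_*(p)<\e^{N_1},\qquad|u_p|<\e^{1/9}\ \text{ outside }\textstyle\bigcup_jB_{r_0}(\xi_j).
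\end{equation}

For $p\in\ml P$, let $B_j,\rho_j,D_j,\ga_j,\de_j$ be given by Lemma \ref{bubble} with $q=q_j$, in the chart $y_{\xi_j}$. The disc $D_j$ has negligible radius. Let $\chi_j=\chi^*(\ga_j^{-2}\log|z|)$, where $\chi^*$ is a fixed cut-off equal to $1$ on $(-\infty,\frac15]$ and to $0$ on $[\frac14,\infty)$. Then $\chi_j=1$ on the support of $\rho_j$, and $\|\chi_j\|\le Cq_j$. Our approximation is
$$W=W^0+\sum_j\beta_j\chi_j,\qquad W^0=u_p+\sum_j\Big(B_j-\frac{q_j}{2\pi}\log\frac1{|y_{\xi_j}|}-e'(q_j)\Big).$$
Each term of the two sums is supported in $\bar D_j$. By \eqref{local},
\begin{equation}\label{Wloc}
W=B_j-(1-\chi_j)\beta_j+O(\e^{-N_0-1}|y|)\quad\text{in }B_{r_0}(\xi_j).
\end{equation}

Let $\Gamma=2\max_j\ga_j\le\PP$. We shall often use H\"older's inequality in the form
\begin{equation}\label{holder}
\int_S|\Psi h|\le C\|\Psi\|_1^{1-\Gamma^{-2}}\|h\|_{\Gamma^2}\qquad\text{if }|\Psi|\le e^{C\Gamma^2},
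\end{equation}
together with Trudinger's bound $\|\phi\|_s\le C\sqrt s\,\|\phi\|_{H^1}$ for $s\ge2$.

\begin{lem}\label{error}
Let $p\in\ml P$. For $m=0,1,2$,
\begin{equation}\label{split}
F^{(m)}(W)\,dv_g=F_0^{(m)}(u_p)\,dv_g+\sum_j\mathbf 1_{D_j}F^{(m)}(B_j)\,dy+\Psi_m\,dv_g,
\end{equation}
where $|\Psi_m|\le e^{C\Gamma^2}$ and $\|\Psi_m\|_1=\ngl$. For $m=1$ one may replace $\mathbf 1_{D_j}f(B_j)$ by $\rho_j$. Moreover:
\begin{itemize}
\item[(a)] $I(W)=2\pi k+\Phi(p)+O(\beta_*^2)+\ngl$;
\item[(b)] $|I'(W)[\phi]|\le(C\beta_*+\ngl)\|\phi\|$ for all $\phi\in X$;
\item[(c)] the derivatives of $I$ of order at most $5$ are bounded by $\PP$ in the $H^1$ ball of centre $W$ and radius $\Gamma^{-3}$.
\end{itemize}
\end{lem}

\begin{proof}
Note that $|\beta_j|\le q_j$ and $|W|\le\Gamma$. Where $\chi_j=1$, the difference $W-B_j$ is negligible. In the rest of $D_j$ we have $W^2=B_j^2+O(1)$, and by Lemma \ref{bubble}(a) the region $D_j\cap\{|z|\ge e^{\ga_j^2/20}\}$ contributes a negligible amount to every term.

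Outside the discs $D_j$ we have $W=u_p$. By \eqref{local} and \eqref{P2}, $|u_p|\le2$ there, except possibly where $|y_{\xi_j}|\le e^{-1/q_j}$. In that annulus $\log(1/|y|)\le(\frac14+o(1))\ga_j^2$, so \eqref{local} gives $e^{u_p^2}\le C|y|^{-5/4}$. Its contribution is negligible too, and \eqref{split} follows.

We have also shown that $\int_Se^{W^2}\le\PP$. Since $e^{(W+\phi)^2}\le e^{W^2}e^{1+2\Gamma^2\phi^2}$, part (c) follows from \eqref{holder} and Trudinger's inequality.

By \eqref{outer}, $-\Delta_gW^0\,dv_g=\sum_j\rho_j\,dy+\mathsf h\,dv_g$, with $|\mathsf h|\le\PP$. Hence, for $\phi\in X$,
$$I'(W)[\phi]=\sum_j\beta_j\int_S\nabla\chi_j\cdot\nabla\phi-\int_S\Psi_1\phi,$$
and \eqref{holder} gives (b). Up to negligible errors, $\int\rho_jW^0=\int\rho_jB_j-q_j\beta_j$ and $\int\nabla W^0\cdot\nabla\chi_j=q_j$. Therefore
$$\|W\|^2=\sum_j\Big(\int\rho_jB_j+q_j\beta_j\Big)+\int_S\mathsf h\,u_p+O(\beta_*^2)+\ngl .$$
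From the definition of $u_p$ we have $\int_S\mathsf h\,u_p=\|a\|^2+\|v\|^2+\int_S(v-a)\,d\mu$. Inserting \eqref{beta}, and using \eqref{split} with $m=0$ and Lemma \ref{bubble}(c), we obtain (a).
\end{proof}

\section{Variational reduction and proof of main results}\label{variat}
The following two results are proved in the appendices. In them $N_1$ is fixed large enough in terms of $N_0$.

\begin{prop}\label{reduction}
There is a smooth map $\ml P\ni p\mapsto U_p\in\bar H$ with $\|U_p-W\|_{H^1}\le C\beta_*+\ngl$ such that $\ml F(p)=I(U_p)$ satisfies
$$\ml F(p)=2\pi k+\Phi(p)+O(\beta_*^2)+\ngl .$$
The derivatives of $\ml F$ in $(q,a)$ of order at most three are bounded by $\PP$.
\end{prop}

\begin{lem}\label{crit}
If $p\in\ml P$ is a critical point of $\ml F$, then $U_p$ solves \eqref{mt} and $\|U_p-W\|_\infty\le\PP\beta_*+\ngl$.
\end{lem}

To find a critical point we change variables. A \emph{configuration} is a probability measure $\om=\sum_j\om_j\de_{\xi_j}$ with at most $k$ atoms. For $\xx=(T,a)\in\R\times Y$, let $p(\om,\xx)$ be the parameter with this $a$ and with
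\begin{equation}\label{fibre}
\mu=(T-\La a)\,\om,\qquad\text{that is,}\qquad q_j=\big(T-\La a(\xi_j)\big)\om_j .
\end{equation}
Labelled configurations with exactly $k$ atoms form a manifold. Where all $q_j>0$, the map $(\om,\xx)\mapsto p$ is a local diffeomorphism, since $T$ is recovered from $\sum_jq_j/(T-\La a(\xi_j))=1$. The next result is the core of the paper and is proved in Section \ref{sec4}.

\begin{prop}\label{model}
There is $N_0$ such that the following holds for any $N_1$, for $N$ large and $\e$ small, with $\eta=\e^N$. There are an open set $\ml O$ of labelled configurations with $k$ atoms and, depending continuously on $\om\in\ml O$, a number $\ml V(\om)$, a point $\xx_\om\in\R\times Y$ and a Euclidean norm $|\cdot|_\om$ on $\R\times Y$, comparable to the standard one up to factors $\PP$, such that:
\begin{itemize}
\item[(a)] $\ml V$ has a maximum $\ml V^*$, with $\PP^{-1}\le-\ml V^*\le C\la k^{-1/4}$, and $\ml K=\{\ml V\ge\ml V^*-\eta^2\}$ is compact;
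\item[(b)] if $\om\in\ml K$ and $|\xx-\xx_\om|_\om\le\eta$, then $p=p(\om,\xx)$ belongs to $\ml P$, $\sum_jq_j^2\le C\la k^{-1/4}$, and
$$\beta_*(p)=o(\eta),\qquad\Phi(p)=\ml V(\om)+\tfrac12|\xx-\xx_\om|_\om^2+o(\eta^2).$$
\end{itemize}
\end{prop}

\begin{proof}[\bf Proof of Theorem \ref{main}]
For $\om\in\ml K$ let $\ml B_\om=\{|\xx-\xx_\om|_\om\le\eta\}$. By Propositions \ref{reduction} and \ref{model},
\begin{equation}\label{quad}
\ml F(p(\om,\xx))=2\pi k+\ml V(\om)+\tfrac12|\xx-\xx_\om|^2_\om+o(\eta^2)\quad\text{on }\ml B_\om .
\end{equation}
As $p$ is linear in $\xx$, the left-hand side differs from its second-order Taylor polynomial at $\xx_\om$ by $O(\PP\eta^3)$, which is $o(\eta^2)$ for $N$ large. A quadratic polynomial which is $o(\eta^2)$ on $\ml B_\om$ has Hessian $o(1)$. So the Hessian of $\ml F$ in $\xx$ is $\mathrm{Id}+o(1)$ on $\ml B_\om$, with respect to $|\cdot|_\om$. By \eqref{quad}, $\ml F$ then has a unique minimizer $\xx(\om)$ in $\ml B_\om$, which is interior and nondegenerate.

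The minimum value $\ml W(\om)=2\pi k+\ml V(\om)+o(\eta^2)$ is continuous on $\ml K$. It attains its maximum at some $\om^*$ with $\ml V(\om^*)>\ml V^*-\eta^2/2$, hence in the interior of $\ml K$. Near $\om^*$ the map $\xx(\om)$ is smooth, by the implicit function theorem. Thus both $\partial_\xx\ml F$ and $\partial_\om\ml F=\nabla\ml W$ vanish at $(\om^*,\xx(\om^*))$. By Lemma \ref{crit}, the corresponding $u=U_p$ solves \eqref{mt}.

We have $I(u)=2\pi k+\ml V^*+o(\eta^2)$, which gives the first part of \eqref{energy}. By \eqref{split}, \eqref{P2} and Lemma \ref{bubble}(a), $\int_SF(u)\le C\e^{2/9}+C\sum_jq_j^2$, which gives the second part. Finally $\|u-W\|_\infty\le\PP\eta$. So the description of $u$, with $r=r_0$, follows from \eqref{P2}, \eqref{Wloc} and Lemma \ref{bubble}(a).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{stable}]
Write $m=t\nu$ with $|\nu|=1$, so that $\psi_k(\xi,m)=t^2(\log t^2+\psi_k(\xi,\nu))$. Since $G$ is bounded below, $M_k=\sup_{\xi,\nu}\psi_k(\xi,\nu)$ is finite. We show by induction that $\{(\xi,\nu):\psi_k\ge M_k-\kappa\}$ is compact for some $\kappa>0$.

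This is clear for $k=1$. Let $(\xi,\nu)$ attain $M_{k-1}$. The function $\sum_j\nu_jG(\cdot,\xi_j)$ has zero average, so it equals some $-b<0$ at a point $x$. Then, for small $s>0$,
$$\psi_k\big((\xi,x),(\sqrt{1-s^2}\,\nu,s)\big)=M_{k-1}+8\pi bs+O(s^2|\log s|)>M_{k-1},$$
so $M_k>M_{k-1}$. If some $\nu_j$ tends to zero, then $\limsup\psi_k\le M_{k-1}$, because $G$ is bounded below. If the weights stay away from zero and two points collide, then $\psi_k\to-\infty$. Hence any $\kappa<M_k-M_{k-1}$ works.

Put $t^2=\sigma^2e^{-1-E}$ with $E=\psi_k(\xi,\nu)$. Then $\psi_k(\xi,m)=e^{-1-E}\sigma^2(\log\sigma^2-1)$. Let $\ml D=\{E>M_k-\kappa,\ |\sigma-1|<\vartheta\}$, and let $\Sigma\subset\bar{\ml D}$ be the $\sigma$-segment over a maximum point of $E$. For $\vartheta$ small there is a level $\ell$ such that $\psi_k>\ell$ on $\Sigma$ and $\psi_k<\ell$ on $\bar{\ml D}\cap\{E=M_k-\kappa\}$. Also $\pm\partial_\sigma\psi_k>0$ on the faces $\sigma=1\pm\vartheta$. These inequalities persist for a small $C^1$ perturbation $\tilde\psi$.

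Suppose $\tilde\psi$ has no critical point in $\ml D$. Then on $\bar{\ml D}\cap\{\tilde\psi\ge\ell\}$ there is a smooth vector field along which $\tilde\psi$ increases at rate at least one, and which is a positive multiple of $\pm\partial_\sigma$ near the respective faces. Every orbit starting on $\Sigma$ leaves $\bar{\ml D}$ in finite time, transversally through one of the two faces. This splits $\Sigma$ into two disjoint nonempty open sets, which is impossible.
\end{proof}

\section{Proof of Proposition \ref{model}}\label{sec4}
The operator $A=-\Delta_g-\la+2\La\Pi$ on $\bar H$ has eigenvalues $A_l$ comparable to $\la_l$. Let $\ml G$ be the kernel of $A^{-1}$, and $\ml G^\perp$ that of its restriction to $X$. Both differ from $G$ by functions bounded in $C^{1/2}(S\times S)$. This follows from the resolvent identity, since $x\mapsto G(x,\cdot)$ is $C^{1/2}$ with values in $L^2$. For a configuration $\om$ put
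$$n=\Big(\sum_j\om_j^2\Big)^{-1}\in[1,k],\qquad\kappa_j=n\om_j^2,\qquad E(\om)=\sum_j\kappa_j\log\kappa_j-4\pi n\,\ml G[\om,\om].$$
The first sum in $E$ lies in $[-\log k,0]$. Let $E^*=\sup E$, and call $\om$ \emph{admissible} if $E(\om)>E^*-1$.

Let $R>0$ be the kernel of $(n+2\La-\Delta_g)^{-1}$ on $L^2(S)$. For a signed measure $\nu$ set
$$\|\nu\|_n^2=\sum_l\frac{n}{\la_l(\la_l+n)}\Big(\int_S\varphi_l\,d\nu\Big)^2 .$$
The local Weyl bound $\sum_{\la_l\le s}\varphi_l(x)^2\le Cs$ gives $\|\de_x\|_n^2\le C\log2n$.

\begin{claim}\label{cl1}
We have $\frac14\log k-C\le E^*\le C\log2k$. If $\om$ is admissible, then $n\ge ck^c$ and
\begin{equation}\label{ons}
\|\om\|_n^2+\sum_{i\ne j}\om_i\om_jR(\xi_i,\xi_j)\le\frac{CL}n,\qquad\sum_{i\ne j}\om_i\om_j|G(\xi_i,\xi_j)|\le C .
\end{equation}
\end{claim}

\begin{proof}
We have $\ml G=R-(n+2\La)^{-1}+\sum_l\tau_l\,\varphi_l\otimes\varphi_l$, where $\tau_l=A_l^{-1}-(\la_l+n+2\La)^{-1}$ is positive and comparable to $n/(\la_l(\la_l+n))$. Hence
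\begin{equation}\label{ons2}
c\|\om\|_n^2+\sum_{i\ne j}\om_i\om_jR(\xi_i,\xi_j)\le\ml G[\om,\om]+\frac{C\log2n}n .
\end{equation}
In particular $E(\om)\le C\log2n$.

For bounded $k$, the lower bound on $E^*$ is given by a single atom. For large $k$, let $S_1$ be a geodesic ball of area $Mk^{-1/2}$. Cut its complement into at most $k-1$ sets $S_j$ of diameter at most $Ck^{-1/2}$, and let $\om_j=|S_j|$. Then $1-\kappa_1\le C/M^2\le\frac14$ for a fixed large $M$, so $\sum_j\kappa_j\log\kappa_j\ge-\log2-\frac14\log k$. Choose the points $\xi_j\in S_j$ independently and uniformly. Since $\ml G$ has zero average and all the sets have diameter $O(k^{-1/4})$, the mean value of $\ml G[\om,\om]$ is
$$-\sum_j\iint_{S_j\times S_j}\ml G+O(1/n)\le-\frac1n\Big(\frac{\log k}{8\pi}-C\Big).$$
So $E\ge\frac14\log k-C$ for some choice of the points.

If $\om$ is admissible, then $\frac14\log k-C\le C\log2n$ and $\ml G[\om,\om]\le C/n$. The remaining assertions follow from \eqref{ons2} and $G\ge-C$.
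\end{proof}

\begin{claim}\label{cl2}
Let $\om$ be admissible, and let $\zeta,\zeta'$ lie in the unit ball of $\R\oplus Y$. Then
\begin{gather*}
\Big|\int_S\zeta\zeta'(d\om-dv_g)\Big|\le C\sqrt{L/n},\qquad\big|\ml G^\perp[\zeta\om,\zeta'\om]\big|\le CL/n,\qquad\|R\om\|_2\le C\sqrt L/n,\\
\|G^\perp(\zeta\om)-R(\zeta\om)\|_\infty\le CL/\sqrt n,\qquad\|G^\perp(\zeta\om)\|_4\le CLn^{-9/20}.
\end{gather*}
\end{claim}

\begin{proof}
The norm $\|\cdot\|_n$ is dual to $(\|h\|^2+n^{-1}\|\Delta_gh\|_2^2)^{1/2}$ on functions of zero average. This gives the first estimate. Multiplication by $\zeta$ is bounded for the latter norm, so also $\|\zeta(\om-dv_g)\|_n\le C\|\om\|_n$.

Up to a uniform error $O(1/n)$, each of $\ml G^\perp-R$ and $G^\perp-R$ has the form $\sum_{\varphi_l\in X}\tau_l\,\varphi_l\otimes\varphi_l$ with $0<\tau_l\le Cn/(\la_l(\la_l+n))$. Since $\zeta\,dv_g$ has no component in $X$, the second and fourth estimates follow from \eqref{ons} and the Cauchy--Schwarz inequality.

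The third follows from $\|R\om\|_2^2\le n^{-2}+n^{-1}\|\om\|_n^2$. Finally, $R$ is at most the kernel of $(1-\Delta_g)^{-1}$, so $\|R\om\|_{22}\le C$. Hence $\|R\om\|_4\le C\|R\om\|_2^{9/20}$, and the last estimate follows.
\end{proof}

For admissible $\om$ define $t=t_\om$ and $\alpha\in Y$ by
$$t^2=\la e^{-1-c_0-E(\om)},\qquad\alpha=A^{-1}\Pi\om .$$
By the two claims,
\begin{equation}\label{t}
\PP^{-1}\le t^2\le C\la k^{-1/4}\le C\e^{1/4},\qquad|\alpha|\le C\sqrt{L/n}.
\end{equation}
The \emph{box} of $\om$ is the set of $\xx=(T,a)$ given by
$$T=\sigma t\sqrt n,\qquad a=T\alpha+tb,\qquad\theta=(\sigma,b)\in[\tfrac12,2]\times\{b\in Y:|b|\le1\}.$$
We write $\Phi_\om(\xx)=\Phi(p(\om,\xx))$.

\begin{claim}\label{cl3}
If $\om$ is admissible, then in the $C^2$ norm with respect to $\theta$
\begin{equation}\label{fib}
\Phi_\om=t^2\Big[\frac{\sigma^2}{8\pi}(\log\sigma^2-1)+\frac12\int_Sb\,Ab+o(1)\Big].
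\end{equation}
\end{claim}

\begin{proof}
Write $T-\La a=t\sqrt n\,\zeta$, so that $q_j=t\sqrt{\kappa_j}\,\zeta(\xi_j)$. The function $\zeta-\sigma\in Y$ is linear in $\theta$, with coefficients $O(\sqrt{L/n})$. If $Y\ne\{0\}$, then $n\ge\e^{-c}$ by \eqref{Y} and Claim \ref{cl1}. So in all cases $\zeta=\sigma+O(\e^c)$.

Split $\ml N=\frac12D^2\ml N(0)+\ml N_1$. From \eqref{DN} and $|f_0'(s)-\la|\le Cs^2$ we get
\begin{equation}\label{N1}
\|D^m\ml N_1(w)\|\le C\|w\|_4^{4-m}\quad\text{on }L^4,\qquad m=0,1,2 .
\end{equation}
Computing the quadratic part in the basis $(\varphi_l)$ gives, with $w=G^\perp\mu+a$,
\begin{equation}\label{Phi2}
\Phi=\sum_je(q_j)-\frac12\ml G^\perp[\mu,\mu]+\frac12\int_S(|\nabla a|^2-\la a^2)-\int_Sa\,d\mu+\ml N_1(w).
\end{equation}
Here $w$ is linear in $\theta$, and $\|w\|_4\le CtLn^{1/20}$ by Claim \ref{cl2}. By \eqref{t},
\begin{equation}\label{w4}
\|w\|_4^4\le Ct^2L^4\la k^{-1/20}\le\e^ct^2 .
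\end{equation}
Thus $\ml N_1(w)=o(t^2)$ in $C^2$. Up to errors of the same kind, \eqref{e} and Claim \ref{cl2} give
$$\sum_je(q_j)=\frac{t^2\sigma^2}{8\pi}\Big(\log\frac{t^2\sigma^2}\la+c_0+\sum_j\kappa_j\log\kappa_j\Big),\qquad\ml G^\perp[\mu,\mu]=T^2\ml G^\perp[\om,\om].$$
Next, $-\int a\,d\mu=-T\int a\,d\om+\La\int a^2d\om$. Since $|a|\le Ct\sqrt L$, we may replace $\int a^2d\om$ by $\int a^2dv_g$. So the third and fourth terms of \eqref{Phi2} add up to
$$\frac12\int_Sa\,Aa-T\int_Sa\,d\om+o(t^2)=\frac{t^2}2\int_Sb\,Ab-\frac{T^2}2\int_S\alpha\,A\alpha+o(t^2).$$
As $\ml G[\om,\om]=\ml G^\perp[\om,\om]+\int\alpha A\alpha$, the definition of $t$ yields \eqref{fib}.
\end{proof}

The main term in \eqref{fib} is uniformly convex. So $\Phi_\om$ has a unique minimizer $\xx_\om$ in the box, at $\theta=(1,0)+o(1)$, and we set
$$\ml V(\om)=\Phi_\om(\xx_\om)=-\frac{t_\om^2}{8\pi}(1+o(1)).$$
Convexity also gives, at every point of the box,
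\begin{equation}\label{convex}
\ml V(\om)\ge\Phi_\om(\xx)-Ct^{-2}|\nabla_\theta\Phi_\om(\xx)|^2 .
\end{equation}
Let $\ml V^*$ be the supremum of $\ml V$ over admissible configurations, and call $\ml V^*-\ml V(\om)$ the \emph{deficit} of $\om$. By \eqref{t}, a deficit at most $\e^C$, with $C$ large, forces $E(\om)=E^*-o(1)$.

We shall modify such an $\om$ in several ways. Each time, the new configuration $\om'$, with $n'=n(\om')$, will satisfy
\begin{equation}\label{close}
E(\om')\ge E(\om)-o(1),\qquad n'/n=1+o(1),\qquad\sqrt n\,|\Pi\om'-\Pi\om|=o(1).
\end{equation}
Then $\om'$ is admissible, and $t_{\om'}/t_\om=1+o(1)$ because $E(\om')\le E^*$. Consequently the points $\xx_\om$ and $\xx_{\om'}$ lie in both boxes, at $\theta=(1,0)+o(1)$.

\begin{claim}\label{cl4}
There is $C_1$ such that every admissible $\om$ with deficit at most $\e^{C_1}$ has exactly $k$ atoms.
\end{claim}

\begin{proof}
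Suppose that $\om$ has fewer atoms. Let $\xx_\om=(T,a)$ and $p=p(\om,\xx_\om)$. We first show that $u_p$ is quantitatively negative somewhere. Take a bump function of height one at the atom with the largest charge $q_{\max}$, supported in a disc of area $c/k$, and let $h$ be its projection on $X$. For $c$ small, $\int h\,d\mu\ge q_{\max}/2$ and $\|\Delta_gh\|_\infty\le Ck$. Testing \eqref{outer} with $h$ gives
$$\frac{q_{\max}}2\le-\int_Su_p\Delta_gh-\int_Sf_0(u_p)h\le Ck\|u_p\|_1 .$$
Since $u_p$ has zero average, there is a point $x$ with $u_p(x)\le-\PP^{-1}$. This point is not an atom. Moreover $\sum_j\om_j|G(x,\xi_j)|\le\PP$, because $|u_p-G\mu|\le\PP$ and $G\ge-C$.

Let $s=\e^M$ with $M$ large, and let $p'$ be the parameter given by $\mu'=\mu+s\de_x$ and the same $a$. By \eqref{e} and \eqref{DN},
$$\Phi(p')=\Phi(p)-s\,u_p(x)+O(s^2|\log s|).$$
Write $p'=p(\om',(T',a))$ as in \eqref{fibre}. Then $T'=T+O(\PP s)$, the old weights are multiplied by factors $1+O(\PP s)$, and the new weight is $O(\PP s)$. By \eqref{ons} and the bound at $x$, the quantities $E$, $n$, $\Pi\om$ and $\nabla_\xx\Phi_\om$ change by $O(\PP s)$. So \eqref{close} holds and $\nabla_\xx\Phi_{\om'}(T',a)=O(\PP s)$. Now \eqref{convex} gives
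$$\ml V(\om')\ge\ml V(\om)+\PP^{-1}s-\PP s^2|\log s|.$$
For a fixed large $M$ the gain exceeds a fixed power of $\e$, which proves the claim.
\end{proof}

\begin{claim}\label{cl5}
There is $C_2$ such that every admissible $\om$ with deficit at most $\e^{C_2}$ satisfies $\om_j\ge\e^{C_2}$ and $d_g(\xi_i,\xi_j)\ge\e^{C_2}$ for all $i\ne j$.
\end{claim}

\begin{proof}
Let the deficit be at most $\e^{C_1}/2$, and suppose that $\om_1\le\e^M$. Put $\om'=(\om-\om_1\de_{\xi_1})/(1-\om_1)$. The interactions of $\xi_1$ with the other atoms enter $E$ and $\Phi$ with a minus sign, and $G\ge-C$. The renormalization of the weights is controlled by \eqref{ons}. Hence $E(\om')\ge E(\om)-\PP\om_1$, and $\Phi_{\om'}\ge\Phi_\om-\PP\om_1$ on the box of $\om$. For $M$ large, \eqref{close} holds and
$$\ml V(\om')=\Phi_{\om'}(\xx_{\om'})\ge\Phi_\om(\xx_{\om'})-\PP\om_1\ge\ml V^*-\e^{C_1}.$$
This contradicts Claim \ref{cl4}. So all weights are at least $\e^M$, for a fixed $M$.

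Now let $r=\e^{M'}$ with $M'$ large, and suppose that $|y_{\xi_1}(\xi_2)|\le r/2$. The function $Q(x)=\sum_{i\ge2}\om_iG(x,\xi_i)$ satisfies $\Delta_gQ\le1-\om_2\de_{\xi_2}$. Its mean over $\partial B_r(\xi_1)$ is therefore at most $Q(\xi_1)-\frac{\log2}{2\pi}\om_2+Cr^2$. So some $x\in\partial B_r(\xi_1)$ has $Q(x)\le Q(\xi_1)-c\,\om_2$.

Let $\om'$ be obtained by moving the first atom to $x$. For $(T,a)$ in the box of $\om$,
$$\Phi_{\om'}(T,a)=-\om_1\big(T-\La a(x)\big)^2Q(x)+\Theta(x),$$
where $\Theta$ has $C^{1/2}$ norm at most $\PP$ as a function of $x$. Indeed, $(a(x)-a(\xi_i))G(x,\xi_i)$ has this property, and so does the term involving $\ml N$, by \eqref{DN}. Since $\om_1|Q(\xi_1)|\le C$ by \eqref{ons}, we find
$$\Phi_{\om'}(T,a)\ge\Phi_\om(T,a)+ct^2\om_1\om_2-\PP r^{1/2}.$$
Similarly $E(\om')\ge E(\om)-\PP r^{1/2}$, so \eqref{close} holds for $M'$ large. Evaluating at $\xx_{\om'}$ gives $\ml V(\om')\ge\ml V(\om)+\frac c2t^2\e^{2M}$. This is impossible if the deficit is at most $\e^{C_2}$ with $C_2$ large.
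\end{proof}

By Claims \ref{cl4} and \ref{cl5} and by \eqref{t}, we can fix $N_0$ so that \eqref{P1} holds on the box of every configuration with small enough polynomial deficit. Let $\ml O$ be the set of labelled admissible configurations with $k$ atoms. On $\ml O$ the functions $\ml V$ and $\xx_\om$ are continuous. For $N$ large, $\ml K$ lies in the compact subset of $\ml O$ defined by the bounds of Claim \ref{cl5} and by $E\ge E^*-\frac12$. Together with \eqref{t}, this proves Proposition \ref{model}(a).

For an increment $\dot\xx$, corresponding to $(\dot\sigma,\dot b)$, define
$$|\dot\xx|_\om^2=t^2\Big(\frac{\dot\sigma^2}{2\pi}+\int_S\dot b\,A\dot b\Big).$$
The expansion of $\Phi$ in Proposition \ref{model}(b) now follows from \eqref{fib}, and $\sum_jq_j^2\le Ct^2$. It remains to estimate $\beta_*$ and to check \eqref{P2}.

\begin{claim}\label{cl6}
If $\om\in\ml K$ and $|\xx-\xx_\om|_\om\le\eta$, then $\beta_*(p(\om,\xx))\le C\e^c\eta$.
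\end{claim}

\begin{proof}
Freeze the points $\xi_j$ and regard $p=(q,a)$ as a vector, with norm $|p|_1=\sum_j|q_j|+|a|$. Fix $c>0$ small, so that $Lt\le\e^c$. By \eqref{P1}, \eqref{e} and \eqref{N1}--\eqref{w4}, at all the points considered below
\begin{equation}\label{hess}
|D^2\Phi[\dot p,\dot p']|\le CL|\dot p|_1|\dot p'|_1,\qquad\big|D^2\Phi(p)[p,\dot p]-D\Phi(p)[\dot p]\big|\le\e^c|\dot p|_1 .
\end{equation}
In the second estimate the quadratic terms of \eqref{Phi2} cancel, and $qe''(q)-e'(q)=O(q)$. The derivative of $p(\om,\xx)$ with respect to $b$, in a direction $\dot b$, is $V_{\dot b}=t(-\La\dot b\,\om,\dot b)$, and $|V_{\dot b}|_1\le Ct|\dot b|$. By linearity, $\partial_\sigma p=(p-V_b)/\sigma$.

First let $p=p(\om,\xx_\om)$, so that $D\Phi(p)$ vanishes on $p$ and on every $V_{\dot b}$. We may assume $\beta_*>0$. Let $\varsigma=\e^{-c}\eta$ and
$$p'=p+\dot p,\qquad\dot q_j=\varsigma\,q_j^2\beta_j/\beta_*,\qquad\dot a=0 .$$
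Then $|\dot q_j|\le\varsigma q_j$, $|\dot p|_1\le Ct\varsigma$ and $D\Phi(p)[\dot p]=\beta_*\varsigma$. Hence
$$\Phi(p')\ge\ml V(\om)+\beta_*\varsigma-CLt^2\varsigma^2 .$$
Write $p'=p(\om',\xx')$. Then $\om'_j=\om_j(1+O(\varsigma))$, \eqref{close} holds, and $\xx'$ lies in the box of $\om'$.

We estimate the $\theta$-gradient at $\xx'$. Along the segment $p_\tau=p+\tau\dot p$, \eqref{hess} shows that $D\Phi(p_\tau)[p_\tau]$ has derivative $2D\Phi(p_\tau)[\dot p]+O(\e^ct\varsigma)$. Therefore
$$|D\Phi(p')[p']|\le C\varsigma(\beta_*+\e^ct).$$
For $|\dot b|\le1$, \eqref{hess} also gives $|D\Phi(p')[V_{\dot b}]|\le CLt^2\varsigma$. Replacing $\om$ by $\om'$ in $V_{\dot b}$ adds at most $Ct\varsigma\sum_j\om_j|\beta_j(p')|\le Ct\varsigma(\PP\beta_*+Lt\varsigma)$. Altogether $|\nabla_\theta\Phi_{\om'}(\xx')|\le C\varsigma(\PP\beta_*+\e^ct)$, and \eqref{convex} yields
$$\eta^2\ge\ml V(\om')-\ml V(\om)\ge\beta_*\varsigma-\PP\beta_*^2\varsigma^2-C\e^{2c}\varsigma^2 .$$
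Since $\beta_*\le\PP$, for $N$ large the middle term is at most $\beta_*\varsigma/2$. Thus $\beta_*\le C\e^c\eta$ at $\xx_\om$.

Finally, \eqref{hess} gives $|\nabla_\theta\beta_j|\le C(|\beta_j|+\e^c)$. On the ball $|\xx-\xx_\om|_\om\le\eta$, the variable $\theta$ moves by at most $C\eta/t$. As $\sum_jq_j^2\le Ct^2$, the bound on $\beta_*$ extends to the whole ball.
\end{proof}

For $N$ large, Claim \ref{cl6} gives the first condition in \eqref{P2}. For the second, Claim \ref{cl2} shows that $G^\perp\mu+a=R\mu+O(tL)$ uniformly, and that $\|R\mu\|_2\le CtL$. Hence $\|v\|_\infty\le CtL$ and $u_p=R\mu+O(tL)$. By \eqref{local}, $u_p=O(tL)$ on the circles $\partial B_{r_0}(\xi_j)$. The function $R\mu$ is positive and subharmonic away from the atoms. So the maximum principle gives $|u_p|\le CtL<\e^{1/9}$ outside the discs. This completes the proof of Proposition \ref{model}.\qed

\begin{appendices}
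\section{The linear theory}
Let $p\in\ml P$. In the variable $z=y_{\xi_j}/\de_j$ define
$$\ell_{ij}(\phi)=\int\chi_jKZ_i\,\phi\,dz,\qquad i=0,1,2,3 .$$
By \eqref{holder}, these functionals have norm at most $\PP$ on $H^1(S)$. Our constraints are $\ml C_p(U)=0$, where
$$\ml C_p(U)=\Big(\int_SU,\ \ \Pi U-a,\ \ \big(\ell_{ij}(U-B_j)\big)_{0\le i\le2,\ 1\le j\le k}\Big).$$
They do not depend on the choice of frames. Let $X_p\subset X$ be the kernel of the linear part $D\ml C_p$.

Apply $D\ml C_p$ to the constant $1$, to the basis of $Y$, and to the functions $\chi(|z|)Z_i$ on $D_j$ for $i\le2$. Since $\int KZ_i\,dz=0$ for $i\le2$, the resulting matrix is diagonal up to negligible errors, with diagonal entries bounded away from zero. So $D\ml C_p$ has a right inverse of norm at most $\PP$.

The vectors $D\ml C_p(\chi_j)$ are negligible, and so is $\ml C_p(W)$, by \eqref{Wloc}. We can therefore find $\tilde\chi_j\in X_p$, and $\tilde W$ with $\ml C_p(\tilde W)=0$, at negligible $H^1$ distance from $\chi_j$ and $W$.

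\begin{lem}\label{linear}
The form $I''(\tilde W)$ defines an invertible operator on $X_p$, whose inverse has norm at most $C$.
\end{lem}

\begin{proof}
By Lemma \ref{error} and \eqref{holder}, for $\phi\in X$,
$$I''(\tilde W)[\phi,\phi]=\|\phi\|^2-\int_Sf_0'(u_p)\phi^2-\sum_j\int_{D_j}f'(B_j)\phi^2dy+\ngl\|\phi\|^2 .$$
By Lemma \ref{bubble}(a), $\de_j^2f'(B_j)$ is at most $C(1+|z|)^{-5/2}$ in $D_j$ and tends to $K$ locally uniformly as $q_j\to0$. We claim that
\begin{equation}\label{gap}
\int_{D_j}f'(B_j)\phi^2dy\le\Big(\frac13+o(1)\Big)\int_{D_j}|\nabla\phi|^2dy\qquad\text{if }\ell_{ij}(\phi)=0\text{ for }i=0,1,2,3 .
\end{equation}
Take a sequence of such functions with unit Dirichlet integral and $q_j\to0$, written in the variable $z$. By Poincar\'e's inequality on dyadic annuli, the mean of $\phi^2$ on $\{|z|\sim2^m\}$ is at most $C(1+m+\bar\phi^2)$, where $\bar\phi$ is the mean of $\phi$ on the unit disc. The same estimate for $\phi-\bar\phi$ and the condition $\ell_{3j}(\phi)=0$ show that $\bar\phi$ is bounded. So a subsequence converges weakly in $H^1_{\rm loc}$ and strongly in $L^2((1+|z|)^{-5/2}dz)$.

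Under stereographic projection, the limit lies in $H^1(\mathbb S^2)$ and is orthogonal to the spherical harmonics of degrees $0$ and $1$. The next eigenvalue is $6$, and $K\,dz$ is twice the area element. Hence the limit satisfies $\int K\phi^2\le\frac13\int|\nabla\phi|^2$, which proves \eqref{gap}.

Let $X_+=\{\phi\in X_p:\ell_{3j}(\phi)=0\text{ for all }j\}$, and let $X_-$ be the span of the $\tilde\chi_j$. Since $\ell_{3j}(\tilde\chi_i)=8\pi\de_{ij}+\ngl$, we have $X_p=X_+\oplus X_-$. By \eqref{Y} and \eqref{gap}, the form is at least $\frac13\|\phi\|^2$ on $X_+$. The $\chi_j$ have disjoint supports, $\|\chi_j\|=o(1)$, and $I''(\tilde W)[\chi_j,\chi_j]=-8\pi+o(1)$. So the form is at most $-\|\phi\|^2$ on $X_-$. For $\phi=\phi_++\phi_-$ we obtain
$$I''(\tilde W)[\phi,\phi_+-\phi_-]\ge\tfrac13\big(\|\phi_+\|^2+\|\phi_-\|^2\big)\ge\tfrac16\|\phi\|\,\|\phi_+-\phi_-\| .$$
The operator is self-adjoint, so the lemma follows.
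\end{proof}

\section{The nonlinear problem}
\begin{proof}[\bf Proof of Proposition \ref{reduction}]
We look for $\phi\in X_p$ such that $I'(\tilde W+\phi)$ vanishes on $X_p$. By Lemmas \ref{linear} and \ref{error}(b),(c), for $N_1$ large this is a contraction problem in a ball of radius $\PP^{-1}$. It has a unique solution there, and $\|\phi\|\le C\beta_*+\ngl$. Set $U_p=\tilde W+\phi$. From $I'(U_p)[\phi]=0$ and Taylor's formula,
$$I(U_p)=I(\tilde W)+\tfrac12I'(\tilde W)[\phi]+O(\PP\|\phi\|^3)=I(W)+O(\beta_*^2)+\ngl .$$
Lemma \ref{error}(a) now gives the expansion of $\ml F$.

There is a vector of multipliers $\mathbf c$, with $|\mathbf c|\le\PP$, such that
\begin{equation}\label{lagrange}
I'(U_p)=\mathbf c\cdot D\ml C_p,\qquad\ml C_p(U_p)=0 .
\end{equation}
By Lemma \ref{linear} and the right inverse of $D\ml C_p$, the linearization of this system in $(U,\mathbf c)$ has an inverse of norm at most $\PP$. The map $\ml C_p$ is smooth in $p$ once frames are chosen locally, and $W$ is continuous in $p$. The implicit function theorem and the uniqueness of $\phi$ show that $U_p$ is smooth in $p$.

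The $q_j$-derivatives of order at most three of the density $\de_j^{-2}\chi_jKZ_i$ are bounded by $\PP\de_j^{-2}K\mathbf 1_{D_j}$. By Lemma \ref{bubble} and its proof, those of the number $\ell_{ij}(B_j)$ are bounded by $\PP$. So, by \eqref{holder}, the derivatives of $\ml C_p$ in $(q,a)$ up to order three are bounded by $\PP$. Differentiating \eqref{lagrange} and using Lemma \ref{error}(c), we get the same bounds for $U_p$ and $\ml F$.
\end{proof}

\section{Proof of Lemma \ref{crit}}
By \eqref{lagrange}, $\partial_p\ml F=-\mathbf c\cdot(\partial_p\ml C_p)(U_p)$. Differentiation in $a$ shows that the multiplier of the constraint $\Pi U=a$ vanishes at a critical point.

The parameters $(\xi_j,q_j)$ occur only in the three constraints with index $j$. Use $y_{\xi_j}$ as coordinates for the centre, and apply to these constraints the derivatives $\partial_0=\partial_{\ga_j}$ and $\partial_m=\ga_j\de_j\,\partial_{(\xi_j)_m}$, $m=1,2$. When the derivative falls on the density, the result is a functional of norm at most $\PP$ applied to $U_p-B_j$. By \eqref{Wloc} and Proposition \ref{reduction} this is $O(\PP\beta_*)+\ngl$, which is $o(1)$ for $N_1$ large. When it falls on $B_j$, Lemma \ref{bubble}(a) gives $-\int KZ_iZ_m\,dz+o(1)$. The resulting $3\times3$ matrix is invertible, so these multipliers vanish as well.

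Only the multiplier of the constraint $\int_SU=0$ remains. Hence $U_p$ solves \eqref{mt}, and it is smooth by Trudinger's inequality and elliptic regularity.

Finally, by \eqref{outer} and \eqref{split}, $-\Delta_g(U_p-W^0)$ equals $f(U_p)-f(W)+\Psi_1$ modulo $\R\oplus Y$. The component of $U_p-W^0$ in $\R\oplus Y$ is negligible, so
$$(U_p-W^0)(x)=\int_SG^\perp(x,\cdot)\big(f(U_p)-f(W)+\Psi_1\big)+\ngl .$$
We have $\|G^\perp(x,\cdot)\|_s\le Cs$ for $s\ge1$. As in Lemma \ref{error}(c), inequality \eqref{holder} then bounds the integral by $\PP\|U_p-W\|_{H^1}+\ngl$. Since $|W-W^0|\le\PP\beta_*$, the lemma follows.\qed
\end{appendices}

\end{document}
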